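\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,cite}
\usepackage[headings]{fullpage}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gf}{\mathfrak f}
\newcommand{\G}{\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{Singular Moduli and Umbral Moonshine}}
\author{Claude}
\date{Autonomous unpublished manuscript}
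\maketitle

\begin{abstract}
We attach a fermionic Fock space to each Niemeier root system, and show that the action of the umbral group on it produces principal moduli for genus zero groups. We prove that the McKay--Thompson series of umbral moonshine are the theta lifts of these principal moduli, apart from a known theta series in the case of $A_8^3$. This gives one finite formula for their coefficients, which covers all twenty-three cases and whose only input is a permutation of a Dynkin diagram.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be one of the $23$ Niemeier root systems, and let $m$ be the common Coxeter number of its components. The \emph{umbral group} $G^X$ is the automorphism group of the corresponding Niemeier lattice modulo its Weyl group. It acts faithfully on the Dynkin diagram of $X$. Cheng, Duncan and Harvey \cite{UM,MUM} found vector-valued mock modular forms $H^X_g=(H^X_{g,r})_{r\bmod 2m}$ of weight $\frac12$, with expansions
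\begin{gather}
H^X_{g,r}(\tau)=\sum_{D\equiv r^2\bmod 4m}c^X_g(D,r)\,q^{-\frac{D}{4m}},
\end{gather}
and conjectured that they are the graded traces of the elements $g\in G^X$ on a module $K^X$. Here $q=e(\tau)$ and $e(x):=e^{2\pi ix}$. The modules $K^X$ are now known to exist \cite{Gan,DGO}.

It has been unclear how the Niemeier lattice produces these functions. They were found class by class, and the explicit expressions collected in \cite{DGO} are of many different kinds. Even for $X=A_1^{24}$, where $G^X=M_{24}$, the recent uniform formula of Pavlovic--Zwegers \cite{PZ} reaches only the elements of order less than $10$. A related question concerns the genus zero property of monstrous moonshine \cite{CN}. Using the vanishing of certain spaces of weight one Jacobi forms, Cheng, Duncan and Harvey \cite{CDH} identified the $H^X_g$ with Rademacher sums, and proposed this as the umbral analogue of that property. These sums are infinite and conditionally convergent, and they take the multiplier system of each class as given.

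For the identity element, genus zero groups are known to be present. The Coxeter element of $X$ defines a principal modulus \cite{MUM}, and the coefficients of $H^X_e$ can be expressed through its singular values, in the manner of Zagier \cite{Zag}. This was shown by Ono--Rolen--Trebat-Leder \cite{ORT} for pure type A, and by Cheng--Duncan \cite{CD} in general. Bruinier--Schwagenscheidt \cite{BS} obtained related formulas for classical mock theta functions. The role of the group $G^X$ is not addressed by these results. Duncan--Harvey--Rayhaun \cite{DHR} constructed a passage from moonshine in weight $\frac12$ to moonshine in weight $0$ that does respect group actions, but observed that it does not apply to umbral moonshine, and left that case as a problem.

In this article we construct a weight $0$ moonshine module for each $X$, and recover umbral moonshine from it. Let $\hat{\mathfrak n}$ be the positive part of the affine Lie algebra of $X$, with Chevalley generators $e_i$, graded by $\deg e_i=1$. The group $G^X$ acts on $\hat{\mathfrak n}$ by permuting the $e_i$. So it acts on the centralizer $\gs=\bigoplus_{d>0}\gs_d$ of $\sum_ie_i$ in $\hat{\mathfrak n}$, which is the positive part of the principal Heisenberg subalgebra. Our module is the exterior algebra $\bigwedge\gs$, and its graded super-traces are
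\begin{gather}\label{eqn:T}
T^X_g(\tau):=q^{-1}\prod_{d>0}\det\left(1-gq^d\mid\gs_d\right).
\end{gather}

Let $Z^X$ be the subgroup of $G^X$ that preserves every component of $X$. It has order at most $3$. Say that $g$ is \emph{minimal} if it has least order in its coset $gZ^X$. The components of every umbral McKay--Thompson series are explicit scalar multiples of those of a minimal element (see (\ref{eqn:center})), so it suffices to treat these.

For $g$ minimal let $n$ be its order, and let $h$ be the length of its shortest orbit on the simple roots of $X$. Set $v:=m-1$ if $m$ is even, and $v:=m+2$ if $m$ is odd. Writing $[A,B,C]$ for the form $Ax^2+Bxy+Cy^2$, define
\begin{gather}\label{eqn:Q}
\cQ_g(r):=\left\{[mnj,B,C]\;\middle|\; j\in\ZZ,\ B\in r+2m\ZZ,\ C\in \tfrac{vj}{h}+\ZZ\right\}.
\end{gather}
The group $\PGL_2^+(\QQ)$ acts on forms by $\gamma Q:=\det(\gamma)\,Q\circ\gamma^{-1}$. Let $\G_g$ be the stabilizer of $\cQ_g(1)$. It preserves every $\cQ_g(r)$. For $D<0$ let $\cQ_g^+(D,r)$ be the set of positive definite forms of discriminant $D$ in $\cQ_g(r)$. For $Q$ definite let $\tau_Q$ be the zero of $Q(\tau,1)$ in the upper half-plane $\HH$.

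\begin{thm}\label{thm:genus}
Let $X$ be a Niemeier root system and let $g\in G^X$ be minimal. Then $T^X_g$ is a principal modulus for a genus zero group $\G_g^+<\PGL_2^+(\QQ)$ that contains $\G_g$ with index $1$, $2$ or $4$.
\end{thm}

\begin{thm}\label{thm:main}
Let $X$ be a Niemeier root system and let $g\in G^X$ be minimal. For $D<0$ and $D\equiv r^2\bmod 4m$ we have
\begin{gather}\label{eqn:main}
c^X_g(D,r)=\frac{4}{\sqrt{|D|}}\sum_{Q\in\G_g\backslash\cQ^+_g(D,r)}\frac{\Im\, T^X_g(\tau_Q)}{|\operatorname{Stab}_{\G_g}(Q)|},
\end{gather}
unless $X=A_8^3$, $n=3$ and $3\mid r$.
\end{thm}

The sum in (\ref{eqn:main}) is finite. In the excluded case $H^X_{g,r}$ is the unary theta series that was found in \cite{CDH}. We prove Theorem \ref{thm:main} by showing that the whole harmonic Maass form $\hat H^X_g$ is a theta lift of $T^X_g$ (see (\ref{eqn:lift})).

The functions $T^X_g$ were known to be principal moduli for $g=e$ \cite{MUM}, and for $X=A_1^{24}$, where they occur in Conway moonshine \cite{DM}. Any single case can be checked by a calculation at cusps. Our proof of Theorem \ref{thm:genus} instead shows that the optimal growth of the $H^X_g$ forces genus zero. In the other direction, Theorem \ref{thm:main} rebuilds the $H^X_g$ from the principal moduli. We do not obtain an algebraic structure on $K^X$ itself, nor a new proof that it exists.

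In \S\ref{sec:um} we write the $T^X_g$ as eta quotients, state the known properties of the $H^X_g$ that we use, and give examples. The proofs occupy \S\ref{sec:sing}. In \S\ref{sec:weil} we assemble the series attached to the powers of $g$ into a single form for a lattice of signature $(2,1)$, by the repackaging method of \cite{Car,DHR}. Its poles single out a set of roots in the dual lattice, and in \S\ref{sec:roots} we show that these form one orbit for $\G_g^+$. In \S\ref{sec:lifts} we pair the form with the theta lifts of Alfes-Neumann--Schwagenscheidt \cite{AS}. Both theorems are deduced in \S\ref{sec:proof}. The use of Abel's theorem there follows \cite{CD}, and the last step uses the vanishing theorem of \cite{CDH}.

\section{Umbral Moonshine}\label{sec:um}

\subsection{Eta Quotients}\label{sec:eta}

The space $\gs$ is a direct sum over the components of $X$. For a single component, $\dim\gs_d$ is the number of exponents congruent to $d$ modulo $m$ (see \cite{Kos} and Chapter 14 of \cite{Kac}). Diagram automorphisms act as follows.
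\begin{itemize}
\item The involutions of $A_{m-1}$ and $E_6$ act on $\gs_d$ by $(-1)^{d+1}$.
\item The exponents of $D_{m/2+1}$ are $1,3,\dots,m-1$ and one further exponent $\frac m2$. The involution acts by $-1$ on the lines belonging to the further exponent, and trivially on the others.
\item Triality for $D_4$ has eigenvalues $e(\pm\frac13)$ on $\gs_d$ for $d\equiv3\bmod 6$, and is trivial otherwise.
\end{itemize}
For type A this is a matrix calculation. In the other cases it follows by comparing with the exponents of the fixed subalgebra.

Write $\prod k^{r_k}$ for the eta quotient $\prod\eta(k\tau)^{r_k}$. Table \ref{tab:eta} lists $q^{-\ell/24}\prod_d\det(1-xq^d\mid\gs_d)$ for a component of rank $\ell$ and a diagram automorphism $x$, whose order is shown as a left superscript. A cycle of $g$ of length $k$ on the components contributes the entry for $x=g^k$, evaluated at $k\tau$. In particular, $T^X_g$ is an eta quotient of weight $0$.

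\begin{table}[ht]
\centering
\caption{Eta quotients of diagram automorphisms}\label{tab:eta}
\smallskip
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lc|lc}
\toprule
$A_{m-1}$&$\frac{1}{m}$&${}^3D_4$&$\frac{1\cdot6^2\cdot9}{2\cdot3^2\cdot18}$\\
${}^2A_{m-1}$, $m$ even&$\frac{1\cdot4\cdot m}{2^2\cdot(2m)}$&$E_6$&$\frac{1\cdot4\cdot6}{2\cdot3\cdot12}$\\
${}^2A_{m-1}$, $m$ odd&$\frac{1\cdot4\cdot(2m)^2}{2^2\cdot m\cdot(4m)}$&${}^2E_6$&$\frac{1\cdot6\cdot8\cdot12}{2\cdot3\cdot4\cdot24}$\\
$D_{m/2+1}$&$\frac{1\cdot(m/2)}{2\cdot m}$&$E_7$&$\frac{1\cdot6\cdot9}{2\cdot3\cdot18}$\\
${}^2D_{m/2+1}$&$\frac{1\cdot m^2}{2\cdot(m/2)\cdot(2m)}$&$E_8$&$\frac{1\cdot6\cdot10\cdot15}{2\cdot3\cdot5\cdot30}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Umbral Mock Modular Forms}\label{sec:mmf}

From now on we fix $X$ and mostly drop it from the notation. For $x\in G^X$ the series $H_x$ has rational coefficients, depends only on $\langle x\rangle$, and satisfies $H_{x,-r}=-H_{x,r}$. Its completion is
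\begin{gather}\label{eqn:completion}
\hat H_{x,r}(\tau)=H_{x,r}(\tau)+\sum_{D>0}\frac{b_x(D,r)}{\sqrt D}\operatorname{erfc}\left(\sqrt{\pi D\,\Im(\tau)/m}\right)q^{-\frac D{4m}},
\end{gather}
where $\sum_Db_x(D,r)q^{D/4m}$ is the shadow $S^X_{x,r}$ of \S B.2 of \cite{DGO}. The shadow is obtained by applying an ADE matrix to the unary theta series $\sum_{k\equiv r\bmod 2m}kq^{k^2/4m}$. The diagonal entries of this matrix count the exponents of the components fixed by $x$, weighted by the eigenvalues listed in \S\ref{sec:eta}. That is,
\begin{gather}\label{eqn:shadow}
b_x(d^2,d)=d\,\tr(x\mid\gs_d)\qquad(d>0).
\end{gather}

The group $Z^X$ is generated by the image of $-1$, except for $X=D_4^6$, where it has order $3$ and $G^X$ has no elements of order $9$. So if $g$ is minimal then either $\langle g\rangle\cap Z^X$ is trivial, or $4\mid n$ and $Z^X=\{e,g^{n/2}\}$. Every other element is a commuting product $zg$, with $g$ minimal and $z$ a generator of $Z^X$, and then
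\begin{gather}\label{eqn:center}
H_{zg,r}=\begin{cases}(-1)^{r+1}H_{g,r}&\text{if $z$ has order $2$,}\\
H_{g,r}&\text{if $z$ has order $3$ and $3\nmid r$,}\\
-\frac12H_{g,r}&\text{if $z$ has order $3$ and $3\mid r$.}\end{cases}
\end{gather}

Say that $X$ is of \emph{type D} if it has a D component and no A component. In this case $m\equiv2\bmod4$, and the McKay--Thompson series are specified by their components with $r=1,3,\dots,\frac m2$. For odd $r$ we have $H_{x,m-r}=\pm H_{x,r}$, with the sign chosen so that the sum $\hat\phi_x$ below transforms as a Jacobi form. This sign is a character of $G^X$. It is $-1$, for instance, when $x$ acts as an involution on a fixed component, as the shadow shows.

Set $\hat\phi_x:=\sum_r\hat H_{x,r}\theta_{m,r}$, where $\theta_{m,r}(\tau,\zeta):=\sum_{k\equiv r\bmod 2m}q^{k^2/4m}e(k\zeta)$. Write $|\gamma$ for the usual action of $\SL_2(\ZZ)$ in weight $1$ and index $m$. Fix a minimal element $g$. For $(i,j)\in\ZZ^2$ write $(i,j)=(0,k)\gamma$ with $k\geq0$ and $\gamma\in\SL_2(\ZZ)$, and define
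\begin{gather}
\hat\phi_{(i,j)}=\sum_r\hat H_{(i,j),r}\theta_{m,r}:=\hat\phi_{g^k}|\gamma.
\end{gather}
This does not depend on the choice of $\gamma$, and we have $\hat\phi_{(i,j)}|\gamma'=\hat\phi_{(i,j)\gamma'}$ for $\gamma'\in\SL_2(\ZZ)$.

By the \emph{polar part} of a form we mean the terms of its holomorphic part with negative exponent. Write $\mathfrak e_r$ for the standard basis vectors, and set $\gf_r:=\mathfrak e_r-\mathfrak e_{-r}$. Let $\cK\subset\ZZ/2m\ZZ$ be $\{1,7\}$ for $X=E_6^4$, be $\{1,11,19,29\}$ for $X=E_8^3$, and be $\{1\}$ otherwise. The next statement records the known multiplier systems and poles of the umbral McKay--Thompson series.

\begin{prop}[\cite{UM,MUM,DGO,CLW}]\label{prop:known}
The integer $h$ divides $12$, and there is a rational number $\beta$ with denominator $h$ such that the following hold.
\begin{enumerate}
\item[(i)] If $k\mid n$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\G_0(n/k)$ then $\hat\phi_{g^k}|\gamma=e(k^2\beta cd/n)\,\hat\phi_{g^k}$.
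\item[(ii)] If $X$ is not of type D then the polar part of $\hat H_{(0,j)}$ is $-2q^{-1/4m}\sum_{a\in\cK}\gf_a$. If $X$ is of type D then it is $-2q^{-1/4m}(\gf_1+e(\varepsilon j)\gf_{m-1})$, for some $\varepsilon\in\{0,\frac12\}$ independent of $j$.
\item[(iii)] If $\langle g\rangle\cap Z^X$ is non-trivial then the polar part of $\hat H_{(n/2,j)}$ is $-2q^{-1/4m}e(\lambda j)\sum_{a\in\cK}\gf_{m-a}$, for some $\lambda\in\QQ$ independent of $j$.
\item[(iv)] If $g^i\notin Z^X$ then $\hat H_{(i,j)}$ has no polar part.
\end{enumerate}
For $m\in\{2,3,4,5,7,13\}$ we have $\beta\equiv v/h\bmod\ZZ$.
\end{prop}

Parts (ii) and (iv) express the optimal growth property. Parts (i) and (iii) describe the multiplier system of each power of $g$ on the group $\G_0(n')$, where $n'$ is its order modulo $Z^X$. For the six listed values of $m$ they are the formulas for $\rho_{n|h}$ in \S4.8 of \cite{UM}, which is where $v$ comes from. For the other $X$ they are read from the expressions in \S B of \cite{DGO}. That one constant serves for all powers of $g$ reflects the description of the multipliers by a $3$-cocycle on $G^X$ in \cite{CLW}. We will not need the values of $\varepsilon$ and $\lambda$, and we derive the remaining values of $\beta$ in Lemma \ref{lem:beta}.

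By (i) the level of $\hat\phi_g$ is $nh$. Write $J_{1,m}(N)$ for the space of holomorphic Jacobi forms of weight $1$ and index $m$ for $\G_0(N)$.

\begin{prop}[\cite{CDH}]\label{prop:vanish}
We have $J_{1,m}(nh)=\{0\}$ unless $X=A_8^3$ and $n=3$. In that case the coefficient of $\theta_{9,r}$ in any element of $J_{1,9}(9)$ vanishes for $3\nmid r$.
\end{prop}

The first assertion is proved in \S3.4 of \cite{CDH}. The second follows from \S3.2 there, by which a non-zero coefficient requires $r^2+s^2t\equiv0\bmod36$ for some $s\in\ZZ$ and $t\mid9$.

\subsection{Examples}\label{sec:examples}

Take $X=A_1^{24}$. If $g\in M_{24}$ has cycle shape $\prod k^{a_k}$ then $T_g=\prod(\eta(k\tau)/\eta(2k\tau))^{a_k}$. For $g=e$ and $(D,r)=(-7,1)$ there is one orbit in (\ref{eqn:main}). It is represented by $[2,1,1]$, where $T_e$ takes the value $\frac12(-47+45\sqrt{-7})$. So $c_e(-7,1)=90$.

For $g$ of cycle shape $3^8$ we have $n=h=3$ and $T_g(\tau)^3=T_e(3\tau)$. Now there are two orbits, represented by $[6,1,\frac13]$ and $[6,5,\frac43]$. The values of $T_g$ there are $e(\pm\frac13)\cdot\frac12(1-3\sqrt{-7})$, so $c_g(-7,1)=6$. This agrees with $H_{g,1}=-2\eta(\tau)^3/\eta(3\tau)^2$.

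Diagram automorphisms matter when $X$ is mixed. For $X=A_5^4D_4$ an element of order $3$ fixes one $A_5$, cycles the other three, and acts on $D_4$ by triality. Table \ref{tab:eta} gives $T_g=\frac{1^2\cdot6\cdot9}{2\cdot3\cdot18^2}$, which is a principal modulus for $\G_g=\G_0(18)$.

The formula also accounts for many of the zeros in the tables of \cite{MUM}. For example, if $g$ is minimal and fixes a simple root, then $c_g(D,r)=0$ for every $D<0$ that is not a square modulo $4mn$, because the sum in (\ref{eqn:main}) is empty.

\section{Singular Moduli}\label{sec:sing}

We now prove Theorems \ref{thm:genus} and \ref{thm:main}. Throughout, $g$ is a minimal element. Until Lemma \ref{lem:beta} we define $\cQ_g(r)$ and $\G_g$ with $\beta$ in place of $v/h$.

\subsection{Weil Representations}\label{sec:weil}

Equip the space of rational binary quadratic forms with the quadratic form and bilinear form
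\begin{gather}
\Nm([A,B,C]):=\frac{B^2-4AC}{4m},\qquad (Q,Q'):=\Nm(Q+Q')-\Nm(Q)-\Nm(Q').
\end{gather}
Its special orthogonal group is $\PGL_2$. Set
\begin{gather}
\delta:=[0,1,0],\qquad M:=\ZZ[mn,0,\beta]+\ZZ[0,0,1],\qquad L:=2m\ZZ\delta\oplus M.
\end{gather}
Then $L$ is even since $h\mid n$, and $\cQ_g(r)=r\delta+L$. The dual lattice $L^*$ consists of the $[mi,r,C]$ such that $i$, $r$ and $nC+\beta i$ are integers.

Let $\mathcal H(L)$ be the space of harmonic Maass forms of weight $\frac12$, with cuspidal shadow, for the Weil representation of $(L^*/L,-\Nm)$ (see \cite{BF}). We expand the components $E_\mu$ of $E\in\mathcal H(L)$ as in (\ref{eqn:completion}). We write $c_E(D,\mu)$ for the coefficient of $q^{-D/4m}$ in the holomorphic part, and $b_E(D,\mu)$ for the coefficients of the non-holomorphic part.

Define a subset $\cS\subset L^*/L$ as follows. If $X$ is of type D set $w:=[0,m,\varepsilon]$. If $\langle g\rangle\cap Z^X$ is non-trivial set $w:=[\frac{mn}2,m,\lambda]$. These two cases exclude each other, and in both we put
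\begin{gather}
\cS:=\{a\delta,\ w-a\delta\mid a\in\cK\}.
\end{gather}
In all other cases we put $\cS:=\{a\delta\mid a\in\cK\}$, and statements about $w$ are to be ignored. Thus $|\cS|$ is $1$, $2$ or $4$.

\begin{lem}\label{lem:F}
The functions
\begin{gather}\label{eqn:F}
F_{[mi,r,C]}:=\frac1n\sum_{j\bmod n}e(-jC)\hat H_{(i,j),r}
\end{gather}
are the components of a form $F\in\mathcal H(L)$ with $F_{-\mu}=-F_\mu$, whose polar part is $-2q^{-1/4m}\sum_{\mu\in\cS}\gf_\mu$. Moreover,
\begin{gather}\label{eqn:w}
w\in L^*,\qquad 2w\in L,\qquad (w,\delta)=\tfrac12,\qquad \Nm(w)\equiv\tfrac12\bmod\ZZ.
\end{gather}
\end{lem}

\begin{proof}
We first show that
\begin{gather}\label{eqn:period}
\hat\phi_{(i+nt,j+ns)}=e(\beta(tj-si))\,\hat\phi_{(i,j)}.
\end{gather}
This identity is compatible with the action of $\SL_2(\ZZ)$, so we may assume $i=0$. Since $n\beta\in\ZZ$ we may then assume $s=0$ and $t\neq0$. Write $k=\gcd(nt,j)$ as $k_0k_1$, where $k_0=\gcd(j,n)$. Then $k_1$ is coprime to $n/k_0$ and divides $t$. Apply Proposition \ref{prop:known}(i) to $g^{k_0}$ and a matrix with lower row $(nt/k,j/k)$. This gives
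\[
\hat\phi_{(nt,j)}=e\left(k_0\beta\cdot\tfrac t{k_1}\cdot\tfrac jk\right)\hat\phi_{(0,j)}.
\]
The denominator of $k_0\beta$ divides both $12$ and $n/k_0$, so $k_1^2$ is congruent to $1$ modulo it. Multiplying the argument of $e$ by $k_1^2$ we obtain (\ref{eqn:period}).

By (\ref{eqn:period}) the sum (\ref{eqn:F}) is well defined, and depends only on the class of $[mi,r,C]$ modulo $L$. The functions $\Phi_{i,C}:=\frac1n\sum_je(-jC)\hat\phi_{(i,j)}$, indexed by $M^*/M$, satisfy
\[
\Phi_{i,C}|\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)=e(iC)\Phi_{i,C},\qquad
\Phi_{i,C}|\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)=\frac1n\sum_{i',C'}e(-i'C-iC')\Phi_{i',C'}.
\]
This is the Weil representation of $(M^*/M,-\Nm)$. Taking coefficients of the $\theta_{m,r}$ shows that $F\in\mathcal H(L)$. It is odd because $\hat\phi_{(-i,-j)}=\hat\phi_{(i,j)}$. Parts (ii)--(iv) of Proposition \ref{prop:known} give its polar part, and together with (\ref{eqn:period}) they show that $w\in L^*$.

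In the situation of (iii), the relation $\hat\phi_{(n/2,-j)}=e(-\beta j)\hat\phi_{(n/2,j)}$ gives $2\lambda\equiv\beta\bmod\ZZ$. So $2w\in L$ in both cases. Clearly $(w,\delta)=\frac12$. Finally, $q^{-1/4m}$ occurs in $F_{w-\delta}$, so $\Nm(w-\delta)\equiv\Nm(\delta)$, which says that $\Nm(w)\equiv\frac12$.
\end{proof}

\subsection{Roots}\label{sec:roots}

Define a \emph{root} to be an element of $L^*$ of discriminant $1$ whose class lies in $\cS$. Let $\G_g^+$ be the subgroup of $\PGL_2^+(\QQ)$ that preserves $L$ and $\cS$.

\begin{lem}\label{lem:roots}
The group $\G_g^+$ is transitive on $\cS$ and simply transitive on the roots. It contains $\G_g$ with index $|\cS|$. Its stabilizer of $\infty$ is generated by $\tau\mapsto\tau+1$, and the cusps $0$ and $\infty$ are inequivalent under it.
\end{lem}

\begin{proof}
Write $L_p:=L\otimes\ZZ_p$, and let $U$ be the stabilizer of $\cS$ in $\prod_p\SO(L_p)$. Then $\G_g^+=U\cap\PGL_2^+(\QQ)$. Write $s_y(x):=x-(x,y)y/\Nm(y)$ for the reflection in $y$.

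\emph{Step 1: diagonal elements.} For $u\in\hat\ZZ^\times$ the map $t_u:[A,B,C]\mapsto[u^{-1}A,B,uC]$ fixes $\delta$. The denominators of $\beta$, $\varepsilon$ and $\lambda$ divide $24$, and $u^2\equiv1\bmod24$. So $t_u$ preserves $L\otimes\hat\ZZ$ and the class of $w$, and hence $t_u\in U$.

\emph{Step 2: reflections fixing $\delta$.} Any $\ZZ_p$-lattice is preserved by the reflection in a vector whose norm has least valuation. So $M_p$ admits a reflection $\rho_p$, which we extend to $L_p$ by fixing $\delta$. For $p$ odd we have $w\in L_p$.

If $m\not\equiv2\bmod4$ we may also choose $\rho_2$ to fix $w+L_2$. Indeed, $w':=w-m\delta$ lies in $M^*$, satisfies $2w'\in M$, and has norm congruent to $\frac12-\frac m4\notin\ZZ$. So $M_2$ is the set of vectors of integral norm in $M_2+\ZZ_2w'$, and any reflection of the latter lattice will do.

\emph{Step 3: $U$ is transitive on $\cS$.} Each $a\in\cK$ is congruent to $\pm1$ modulo $2m\ZZ_p$. Take the identity at the primes where it is $1$, and $-\rho_p$ at the others. This element of $\prod_p\SO(L_p)$ multiplies the class of $\delta$ by $a$. It fixes the class of $w$, because $w$ and a non-trivial $\cK$ occur together only for $m=12$. So it lies in $U$.

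By (\ref{eqn:w}) the reflection $s_w$ preserves $L_2$, and $s_w(a\delta)\equiv a\delta+w\bmod L_2$. Take $-s_w$ at $2$ and $-\rho_p$ at all odd $p$. This gives an element of $U$ that exchanges the classes $a\delta$ and $w-a\delta$.

\emph{Step 4: every root lies in $U\delta$.} By Step 3 it suffices to show the following for each $p$. If $\delta'=[A,B,C]\in\delta+L_p$ has discriminant $1$, then some element of $\SO(L_p)$ takes $\delta$ to $\delta'$ and fixes $w+L_p$. Set $b_\pm:=\frac12(1\pm B)$. Then
\[
b_++b_-=1,\qquad b_-\in m\ZZ_p,\qquad \Nm(\delta'\pm\delta)=b_\pm/m.
\]

Suppose that $b_+$ is a unit. Since $m(\delta'+\delta)\in L_p$, the reflection $s_{\delta'+\delta}$ preserves $L_p$, and so does $s_\delta$. For $x\in M_p^*$ we have $(x,\delta'+\delta)=(x,\delta'-\delta)\in\ZZ_p$, so both reflections fix $x+L_p$. Hence $s_{\delta'+\delta}s_\delta$ takes $\delta$ to $\delta'$ and is trivial on $L_p^*/L_p$.

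Otherwise $b_-$ is a unit, so $p\nmid m$, and $\delta'-\delta\in L_p$ has unit norm. Then $s_{\delta'-\delta}$ is trivial on $L_p^*/L_p$, and $s_{\delta'-\delta}\rho_p$ has the required properties by Step 2.

\emph{Step 5: passage to $\G_g^+$.} Let $\delta'=u\delta$ be a root, with $u\in U$. Factoring $\delta'$ we find $\gamma\in\SL_2(\QQ)$ with $\delta'=\gamma\delta$. Then $\gamma^{-1}u$ lies in the diagonal torus, whose group of finite adelic points is $\QQ_{>0}\hat\ZZ^\times$. Write $\gamma^{-1}u=tt'$ accordingly. By Step 1, $\gamma t=ut'^{-1}$ lies in $\G_g^+$, and it takes $\delta$ to $\delta'$.

An element of $\PGL_2^+(\QQ)$ that fixes $\delta$ and preserves $L$ is trivial. So $\G_g^+$ is simply transitive on the roots. As $\G_g$ preserves $L$ and takes $\delta$ to roots, it also follows that $\G_g$ is the stabilizer of $\delta+L$ in $\G_g^+$. The stabilizer $U_0$ of this class in $U$ is open and contains the $t_u$. So $U=\G_g^+U_0$ by strong approximation for $\SL_2$, and $\G_g^+$ is transitive on $\cS$.

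Lastly, $\tau\mapsto\tau+1$ preserves $L$ and is trivial on $L^*/L$. Translation by $s$ takes $\delta$ to $[0,1,-s]$, which is a root only for $s\in\ZZ$. An element taking $0$ to $\infty$ takes $\delta$ to some $[0,-1,C]$, which is never a root.
\end{proof}

\subsection{Theta Lifts}\label{sec:lifts}

For $E,E'\in\mathcal H(L)$ set
\begin{gather}
\{E,E'\}:=\sum_{\mu\in L^*/L}\sum_{D>0}c_E(D,\mu)\overline{b_{E'}(D,\mu)}.
\end{gather}
By Proposition 3.5 of \cite{BF} this is a fixed non-zero real multiple of the Petersson product of the two shadows. So $\{E,E'\}=\overline{\{E',E\}}$, and a form with no polar part is a holomorphic modular form. Applying the latter fact to $\gamma F-F$ we see that $b_F(D,\mu)$ is invariant under $\G_g^+$.

Let $\G'$ be the image in $\G_g^+$ of the group of elements of $\SL_2(\QQ)$ that preserve each coset of $L$ in $L^*$. Let $f$ be a harmonic function on $\G'\backslash\HH$ which, at each cusp, is the sum of a meromorphic function and an antiholomorphic function vanishing there. If $Q$ has discriminant $d^2$ with $d>0$, write $Q=\sigma[0,d,0]$ with $\sigma\in\SL_2(\QQ)$, and let $\sum_ka(k)q^k$ be the holomorphic part of $f(\sigma\tau)$. Put
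\[
p_f(Q):=\sum_{k<0}a(k),\qquad a_f(Q):=a(0),\qquad \int_Q:=\int_{\sigma0}^{\sigma\infty}.
\]
These do not depend on $\sigma$. The next result is the weight $0$ case of the Fourier expansion of the Millson theta lift in \S5 of \cite{AS}. We have rescaled the lift and written it in terms of binary forms.

\begin{prop}[\cite{AS}]\label{prop:AS}
The Millson lift of $f$ is an odd element of $\mathcal H(L)$. Its coefficients $c(D,\mu)$ vanish for non-square $D>0$, and
\begin{align}
c(D,\mu)&=\frac1{i\sqrt{|D|}}\sum_Q\operatorname{sgn}(Q)\frac{f(\tau_Q)}{|\operatorname{Stab}_{\G'}(Q)|}\qquad(D<0),\label{eqn:AS1}\\
c(d^2,\mu)&=-\frac1d\sum_Q\bigl(p_f(Q)-p_f(-Q)\bigr)\qquad(d>0),\label{eqn:AS2}\\
b(1,\mu)&=\sum_Q\Bigl(\tfrac12\bigl(a_f(-Q)-a_f(Q)\bigr)+\kappa\int_Q\bar\partial f\Bigr).\label{eqn:AS3}
\end{align}
Here $\kappa$ is a non-zero constant, $\operatorname{sgn}(Q)$ is the sign of the definite form $Q$, and each sum runs over the $\G'$-orbits of forms in $\mu$ with the indicated discriminant.
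\end{prop}

For $f$ invariant under $\G_g^+$, let $I(f)$ be this lift divided by $[\G_g^+:\G']$. The theta kernel is equivariant, so $I(f)_{\gamma\mu}=I(f)_\mu$ for $\gamma\in\G_g^+$. If we sum the coefficients of $I(f)$ against a $\G_g^+$-invariant function of $\mu$, the sums over $Q$ become sums over $\G_g^+$-orbits.

Let $Y$ be the compactification of $\G_g^+\backslash\HH$. By Lemma \ref{lem:roots}, $q$ is a local parameter at $\infty$, and $0\neq\infty$ in $Y$.

\begin{lem}\label{lem:res}
Suppose that $f$ is invariant under $\G_g^+$ and bounded at every cusp of $Y$ other than $\infty$. Let $f^+=\sum_ka(k)q^k$ be its holomorphic part at $\infty$. Then
\begin{gather}\label{eqn:res}
\Res_{q=0}\left(f^+\,{\rm d}\log T_g\right)+f(0)+2\kappa\int_0^{i\infty}\bar\partial f=0.
\end{gather}
\end{lem}

\begin{proof}
We compute the pairing of $F$ and $I(f)$ in both orders. The roots form the single orbit of $\delta$, so Lemma \ref{lem:F} and (\ref{eqn:AS3}) give
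\[
\overline{\{F,I(f)\}}=-4\sum_{\mu\in\cS}b_{I(f)}(1,\mu)=-2\Bigl(f(0)-a(0)+2\kappa\int_0^{i\infty}\bar\partial f\Bigr).
\]
For the other order, $p_f(Q)$ vanishes unless $\sigma\infty$ is equivalent to $\infty$. The orbits of such $Q\in L^*$ with discriminant $d^2$ are represented by $[0,d,C]$ with $C\in\frac1n\ZZ/d\ZZ$. Using (\ref{eqn:shadow}) and (\ref{eqn:F}) we find
\[
p_f([0,d,C])=\sum_{k>0}a(-k)e\left(\tfrac{kC}d\right),\qquad
b_F(d^2,[0,d,C])=\frac dn\sum_{j\bmod n}e(-jC)\tr(g^j\mid\gs_d).
\]
The second quantity is real. The sum of $e((\frac kd-j)C)$ over $C$ is $nd$ if $d\mid k$ and $\frac kd\equiv j\bmod n$, and is $0$ otherwise. Since $F$ is odd, (\ref{eqn:AS2}) now gives
\[
\{I(f),F\}=-2\sum_{k>0}a(-k)\ell_k,\qquad \ell_k:=\sum_{d\mid k}d\,\tr(g^{k/d}\mid\gs_d).
\]
By (\ref{eqn:T}) we have ${\rm d}\log T_g=-(1+\sum_{k>0}\ell_kq^k)\,{\rm d}q/q$. Equating the two values of the pairing proves the lemma.
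\end{proof}

\subsection{Proof of the Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Choose a differential $\omega_0$ on $Y$ whose only poles are simple ones at $0$ and $\infty$, with residues $1$ and $-1$. If $f$ is meromorphic on $Y$ and regular away from $\infty$, then $\Res_\infty(f\omega_0)+f(0)=0$. Comparing with (\ref{eqn:res}), we see that the holomorphic germ ${\rm d}\log T_g-\omega_0$ at $\infty$ has zero residue pairing with all such $f$. So it defines a functional on
\[
H^1(Y,\mathcal O)=\CC((q))\big/\bigl(\mathcal O(Y\setminus\{\infty\})+\CC[[q]]\bigr).
\]
By Serre duality it is the germ of a holomorphic differential on $Y$. Hence $\omega:={\rm d}\log T_g$ is a differential on $Y$ with the same poles and residues as $\omega_0$.

It follows that $T_g$ transforms under $\G_g^+$ by a character. As $T_g$ is an eta quotient of weight $0$, the function $|T_g|$ is invariant under a subgroup of finite index. So the character is unitary, and $\log|T_g|$ is a function on $Y\setminus\{0,\infty\}$.

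Now let $\alpha$ be any antiholomorphic differential on $Y$. Since $H^1(Y,\mathcal O(k\infty))=0$ for large $k$, we have $\alpha=\bar\partial f$ for some $f$ as in Lemma \ref{lem:res}. Then
\[
{\rm d}(f\omega)=\alpha\wedge\omega=-2\,{\rm d}\bigl(\log|T_g|\,\alpha\bigr).
\]
The singularities of $\log|T_g|$ are logarithmic, so the right-hand side integrates to zero over $Y$. Stokes' theorem applied to the left-hand side gives $\Res_\infty(f^+\omega)+f(0)=0$. Therefore $\int_0^{i\infty}\alpha=0$, by (\ref{eqn:res}).

Conjugating, we see that every holomorphic differential on $Y$ has vanishing integral along one fixed path from $0$ to $\infty$. By Abel's theorem there is a function $t$ on $Y$ with divisor $(0)-(\infty)$. So $Y$ has genus zero, and $\omega={\rm d}\log t$. Thus $T_g$ is a constant multiple of $t$. The index of $\G_g$ in $\G_g^+$ is given by Lemma \ref{lem:roots}.
\end{proof}

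So far we have worked with $\beta$. The next lemma shows that the sets and groups we have used are those of \S\ref{sec:intro}.

\begin{lem}\label{lem:beta}
We have $\beta\equiv v/h\bmod\ZZ$ for all $X$ and all minimal $g$.
\end{lem}

\begin{proof}
This is clear for $h\leq2$, since $v$ is odd. By the last sentence of Proposition \ref{prop:known} and the tables in Appendix A of \cite{CDH}, the following classes remain:
\begin{itemize}
\item $3C$ and $6C$ for $D_4^6$;
\item $3A$ for $A_8^3$, $D_8^3$ and $E_8^3$;
\item $4A$ for $D_6^4$;
\item $8AB$ for $E_6^4$.
\end{itemize}
In each case all cycles of $g$ on the components have length $h$. We have $n=h$, except that $n=2h=8$ for $E_6^4$.

Hence $T_g(\tau-\frac1h)=e(\frac1h)T_g(\tau)$. Table \ref{tab:eta} shows that $T_g=\prod_{k\mid mn}\eta(k\tau)^{r_k}$ with $\sum_kr_k/k=24/(mnh)$. Expanding at the cusp $0$ we get $T_g(\frac{\tau}{mn\tau+1})=e(-\frac1h)T_g(\tau)$. So $T_g$ is invariant under
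\[
\gamma:=\begin{pmatrix}1-\frac{mn}h&-\frac1h\\ mn&1\end{pmatrix},
\]
and $\gamma\in\G_g^+$ because $T_g$ is a principal modulus. Therefore
\[
\gamma^{-1}\delta=\left[mn\left(1-\tfrac{mn}h\right),\ 1-\tfrac{2mn}h,\ -\tfrac1h\right]
\]
is a root, and its first two entries show that it lies in $\delta+L$. This says that $h\beta(\frac{mn}h-1)\equiv1\bmod h$. Units modulo $h$ are their own inverses, so $h\beta\equiv\frac{mn}h-1\bmod h$. In each of the listed cases this is congruent to $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that
\begin{gather}\label{eqn:lift}
\hat H_{g,r}=2|\cS|\,I(T_g)_{r\delta}
\end{gather}
outside the excluded case. The forms $F$ and $I(T_g)$ have different polar parts, and we use two operators to compare them.

Let $\mathcal A$ be the stabilizer of $\cS$ in the orthogonal group of $L^*/L$, and let $\Av$ be the average over $\mathcal A$. This group contains the images of $\G_g^+$ and of the $t_u$. By (\ref{eqn:w}) it also contains the commuting involutions
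\[
[A,B,C]\mapsto[A,aB,C]\quad(a\in\cK),\qquad x\mapsto-x+2(x,w)w.
\]
They generate a subgroup $\mathcal W$ that is simply transitive on $\cS$.

For each prime $p\mid n$, the class $\epsilon_p:=[0,0,\frac1p]$ is isotropic. Let $\Pi_p$ be the orthogonal projection onto the vectors that are supported on $\epsilon_p^\perp$ and invariant under translation by $\epsilon_p$. Set $\Pi:=\prod_{p\mid n}(1-\Pi_p)$. In terms of (\ref{eqn:F}), $\Pi$ retains exactly the terms with $\gcd(i,j,n)=1$. Both $\Av$ and $\Pi$ commute with the Weil representation. We have $(\epsilon_p,w)\in\ZZ$ for all $p\mid n$. For $p=2$ this uses the minimality of $g$, which gives $4\mid n$ when $\langle g\rangle\cap Z^X$ is non-trivial. So $\mathcal W$ preserves each $\langle\epsilon_p\rangle$, and therefore commutes with $\Pi$.

Write $\varphi$ for Euler's function. Since $H_{g^u}=H_g$ for $u$ coprime to $n$, we have
\begin{gather}\label{eqn:Pi}
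(\Pi F)_{r\delta}=\frac{\varphi(n)}n\hat H_{g,r},\qquad
\Pi\gf_\delta=\frac1n\sum_{u\in(\ZZ/n\ZZ)^\times}\ \sum_{l\bmod n}e\left(\tfrac{ul}n\right)\gf_{[0,1,l/n]}.
\end{gather}
Set $\mathfrak p:=\Av\sum_{l\bmod n}e(\frac ln)\gf_{[0,1,l/n]}$. The $t_u$ permute the inner sums in (\ref{eqn:Pi}) transitively, so $\Av\Pi\gf_\delta=\frac{\varphi(n)}n\mathfrak p$. As $\mathcal W$ commutes with $\Pi$, Lemma \ref{lem:F} shows that $\Av\Pi F$ has polar part
\[
-2|\cS|\frac{\varphi(n)}n\,\mathfrak p\,q^{-\frac1{4m}}.
\]

On the other hand, by Theorem \ref{thm:genus} the only pole of $T_g$ on $Y$ is the term $q^{-1}$ at $\infty$. So only the orbits of the forms $\pm[0,d,C]$ contribute to (\ref{eqn:AS2}), and $p_{T_g}([0,d,C])=e(C/d)$. For $d>1$ these contributions cancel as $C$ runs over a coset of $\ZZ$ modulo $d\ZZ$. Hence $\Av I(T_g)$ has polar part $-\mathfrak p\,q^{-1/4m}$.

Let $F'$ be the average of $F$ over $\mathcal W$. It has the same polar part as $F$. So
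\[
E:=\Av\Bigl(\Pi F-2|\cS|\frac{\varphi(n)}nI(T_g)\Bigr)+\Pi(F-F')
\]
has no polar part, and is a holomorphic modular form. For any $E'\in\mathcal H(L)$, the component $(\Av E')_{r\delta}$ is the mean of the $E'_{r\mu}$ over $\mu\in\cS$. As $\mathcal W$ and $\G_g^+$ are both transitive on $\cS$, this gives
\[
(\Av\Pi F)_{r\delta}=(\Pi F')_{r\delta},\qquad(\Av I(T_g))_{r\delta}=I(T_g)_{r\delta}.
\]
With (\ref{eqn:Pi}) we conclude that
\[
E_{r\delta}=\frac{\varphi(n)}n\left(\hat H_{g,r}-2|\cS|\,I(T_g)_{r\delta}\right).
\]

Invert the transform (\ref{eqn:F}) for $E$. This gives holomorphic Jacobi forms $\xi_{(i,j)}$ of weight $1$ and index $m$, which depend only on $(i,j)$ modulo $nh$ and satisfy $\xi_{(i,j)}|\gamma=\xi_{(i,j)\gamma}$. The function $\sum_rE_{r\delta}\theta_{m,r}$ is the mean of the $\xi_{(0,j)}$, so it belongs to $J_{1,m}(nh)$. Proposition \ref{prop:vanish} now gives (\ref{eqn:lift}).

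Since $[\G_g^+:\G_g]=|\cS|$, formulas (\ref{eqn:lift}) and (\ref{eqn:AS1}) give
\[
c_g(D,r)=\frac2{i\sqrt{|D|}}\sum_Q\operatorname{sgn}(Q)\frac{T_g(\tau_Q)}{|\operatorname{Stab}_{\G_g}(Q)|}
\]
for $D<0$, where $Q$ runs over the $\G_g$-orbits of forms of discriminant $D$ in $\cQ_g(r)$. The map $[A,B,C]\mapsto[-A,B,-C]$ preserves $\cQ_g(r)$, normalizes $\G_g$, and exchanges positive and negative definite forms. It replaces $\tau_Q$ by $-\bar\tau_Q$, and hence $T_g(\tau_Q)$ by its complex conjugate. This proves (\ref{eqn:main}).
\end{proof}

\end{document}
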